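\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tT}{\mathcal T}
\newcommand{\tG}{\mathcal G}
\newcommand{\tZ}{\mathcal Z}
\newcommand{\tI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gh}{\mathrm{ghost}}
\newcommand{\epsc}{\preceq_{\operatorname{comp}}}
\newcommand{\tsqrt}[1]{\sqrt[\operatorname{trop}]{#1}}

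\begin{document}

\title[The supertropical Nullstellensatz]{The supertropical Nullstellensatz:\\ sharp exponents and root sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izhakian and Rowen proved a Nullstellensatz over divisibly closed, archimedean supertropical semifields. We show that it holds over a supertropical semifield exactly when the ghost group is divisible, and we bound its exponent. For a polynomial of degree $d\ge2$ in $n\ge2$ indeterminates and generators of degree at most $e$, the exponent $e\,d(d-1)^{\min(n,d)-2}$ suffices. This is the exact optimum when $\min(n,d)\le3$ and when $d$ is large in terms of $n$, and it is always within a factor $11$ of the optimum.

We also prove a Nullstellensatz in Hilbert's original form, with root sets in place of the components of their complements. It requires one additional closure rule on ideals.
\end{abstract}

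\maketitle

\section{Introduction}

Hilbert's Nullstellensatz turns a geometric condition on a polynomial $f$ into an identity for a power $f^m$. Once such a theorem is available, one wants to know over which coefficients it holds, how large $m$ has to be, and whether the geometric condition is the natural one. We take up these three questions in supertropical algebra, where ghost elements play the part of zero.

Let us recall what is known. For real max-plus polynomials, Shustin and Izhakian \cite{SI} described the radical of an ideal in terms of the components of the complements of corner loci; see also \cite{I}. They observed that a bound on $m$ can be extracted from their proof, but did not state one. Izhakian and Rowen \cite[Theorem 7.17]{IR} proved that
\begin{equation}\label{eq:IR}
f\epsc A\quad\text{iff}\quad f\in\tsqrt A
\end{equation}
for every ideal $A$ of polynomials over a divisibly closed, archimedean supertropical semifield. The left side says that on each component of $f$ some member of $A$ has no root. The right side says that some $f^m$ is a member of $A$ plus a ghost. They obtain $m$ from the archimedean property, so it depends on the coefficients. The later layered versions \cite[Theorem 6.13]{IKR} and \cite[Theorem 4.27]{IR3} are also archimedean, and the version in \cite[Theorem 6.7]{IR2} assumes a connected semifield.

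Our first result, Theorem~\ref{thm:null} with Corollary~\ref{cor:iff}, is that \eqref{eq:IR} holds over a supertropical semifield \emph{if and only if its ghost group is divisible}. Moreover, if $f$ has degree at most $d$ in $n$ indeterminates and $A$ is generated in degrees at most $e$, one can take
\begin{equation}\label{eq:E}
m=E(n,d,e):=\begin{cases} e\,d\,(d-1)^{\min(n,d)-2}&\text{if } \min(n,d)\ge2,\\ e+1&\text{if }\min(n,d)=1.\end{cases}
\end{equation}
This does not depend on the coefficients or on the number of generators. In contrast to Koll\'ar's classical bound \cite{K}, it is linear in the degree of the generators, and it stops growing with $n$ once $n\ge d$.

Theorem~\ref{thm:sharp} shows that $E(n,d,e)$ is the best possible exponent when $\min(n,d)\le3$, and for every $n$ once $d$ is large enough. It is never more than $11$ times the best exponent. One might expect equality throughout, but we show that this fails whenever $n\ge d\ge4$. Outside the two ranges of equality we do not determine the exact value.

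Components enter \eqref{eq:IR} because the literal analog of Hilbert's theorem is false. As noted in \cite[\S7]{IR}, the alternative is to keep root sets and change the notion of ideal. We carry this out in Theorem~\ref{thm:roots}. A polynomial $f$ satisfies all common roots of a finite set $S$ iff a power of $f$ lies in the smallest ghost-closed ideal $I\supseteq S$ obeying the rule
\[
a+b\in I,\quad a'+b'\in I\quad\Longrightarrow\quad aa'+bb'\in I .
\]
For this theorem we give no bound on the exponent.

Other tropical Nullstellens\"atze concern different certificates. Those of \cite{GP,ABG} use Macaulay matrices, those of \cite{BE,JM,FM} use congruences, and that of \cite{MR} uses ideals with a matroid structure. Exchange conditions on ideals, different from the rule above, are studied in \cite{IR3}.

The plan of matching $f^m$ with a monomial multiple of a generator on each component comes from \cite{SI,IR}. The inequality which it requires is an error bound in the sense of Hoffman \cite{H}, and Farkas' lemma reduces it to a question on flat lattice simplices. Related questions for the cube are studied in \cite{AV,DP}. Most of our work goes into the estimate of \S\ref{sec:lattice} and the matching constructions of \S\ref{sec:sharp}. In \S\ref{sec:roots}, the passage from a prime to an ordering of monomials is in the spirit of Jo\'o and Mincheva \cite{JM}.

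\section{Polynomials and linear inequalities}

\subsection{Supertropical semifields}
We use the terminology of \cite{IR}. A \textbf{supertropical semifield} is a commutative semiring $F=\tT\sqcup\tG\sqcup\{\zero\}$ of the following kind. The \textbf{tangible} elements form a group $\tT$ with unit $\one$, and the \textbf{ghost group} $\tG$ is totally ordered. There is a multiplicative map $a\mapsto a^\nu$ which sends $\tT$ onto $\tG$ and fixes each element of the ideal $\tG_\zero=\tG\cup\{\zero\}$ of \textbf{ghosts}. If $a^\nu>b^\nu$ then $a+b=a$, and if $a^\nu=b^\nu$ then $a+b=a^\nu$. We do not assume that $\nu$ is injective on $\tT$.

Let $\Gamma$ be the group $\tG$ written additively, and let $\val\colon F\to\Gamma\cup\{-\infty\}$ be the map given by $\nu$. Thus a finite sum is tangible iff exactly one summand has the largest value and that summand is tangible. The Frobenius property $(a+b)^m=a^m+b^m$ holds in $F$.

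We write $F[\La]=F[\la_1,\dots,\la_n]$ for the semiring of polynomial \emph{functions} on $F^n$. A polynomial is \textbf{ghost} if all its values lie in $\tG_\zero$. For each polynomial we fix an expression $f=\sum_l f_l$ as a sum of nonzero monomials with distinct exponents, and degrees refer to this expression. Throughout, $n,d,e$ are positive integers, $\N=\{0,1,\dots\}$, and $\bfe_s$ denotes a unit vector.

\begin{defn}
Let $D_i$ be the set of $\bfa\in(\tT\cup\{\zero\})^n$ such that $f_i(\bfa)$ is tangible and $\val f_i(\bfa)>\val f_l(\bfa)$ for all $l\ne i$. The nonempty $D_i$ are the \textbf{components} of $f$. For $S\subseteq F[\La]$, we write $f\epsc S$ if for each component $D_i$ there is $g\in S$ with $g(D_i)\subseteq\tT$. The \textbf{supertropical radical} $\tsqrt A$ of an ideal $A$ consists of those $f$ with $f^m=g+\gh$ for some $m\ge1$ and $g\in A$.
\end{defn}

\subsection{Inequalities over the ghost group}
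Unless stated otherwise, \emph{$\Gamma$ is divisible and nonzero}. It is then an ordered $\Q$-vector space. An \textbf{affine form} is a function $L(x)=w\cdot x+c$ on $\Gamma^n$, with $w\in\Q^n$ and $c\in\Gamma$. A nonzero monomial $h=\alpha\La^w$ gives the form $\hat h(x)=w\cdot x+\val\alpha$. Put
\[
U_i=\{x\in\Gamma^n:\ \hat f_l(x)<\hat f_i(x)\text{ for all }l\ne i\}.
\]

\begin{rem}\label{rem:U}
Suppose $D_i$ is a component. A point $\bfa\in\tT^n$ lies in $D_i$ iff $\val\bfa\in U_i$. For any $\bfa\in D_i$, replacing the coordinates $-\infty$ of $\val\bfa$ by a sufficiently negative element of $\Gamma$ gives a point of $U_i$. In particular $U_i\ne\emptyset$.
\end{rem}

We need the transposition theorem of Motzkin; cf.~\cite{Schr}.

\begin{lem}\label{lem:motzkin}
A finite system of inequalities, each of the form $L_l<0$ or $L_l\le0$, has no solution in $\Gamma^n$ iff there are $y_l\in\N$ such that $\sum y_lL_l$ is a constant $c$, where either $c>0$, or $c=0$ and $y_l>0$ for some strict inequality.
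\end{lem}

\begin{proof}
Such a combination clearly excludes a solution. Conversely, apply Fourier--Motzkin elimination. The order of $\Gamma$ is dense and has no endpoints, so finitely many lower and upper bounds on one variable can be met iff each lower bound is compatible with each upper bound. Each compatibility condition is a positive rational combination of two inequalities, and is strict iff one of them is strict. After eliminating all the variables of an unsolvable system we reach a false inequality between constants. It remains to clear denominators.
\end{proof}

\begin{cor}\label{cor:farkas}
Let $W\ne\emptyset$ be the solution set of such a system, and let $M$ be an affine form.
\begin{enumerate}
\item[(i)] If $M$ has no zero on $W$, then $M$ has constant sign on $W$.
\item[(ii)] Suppose all the inequalities $L_l<0$ are strict, and $M<0$ on $W$. Then $M=\sum y_lL_l+c$ with rational $y_l\ge0$ and $c\le0$, where the $L_l$ with $y_l>0$ have linearly independent linear parts.
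\end{enumerate}
\end{cor}

\begin{proof}
(i) Adjoin $M\le0$ and $-M\le0$, and apply the lemma. After cancellation, the resulting combination uses at most one of the two new inequalities. That one has no solution in $W$.

(ii) Adjoin $-M\le0$. Its multiplier is positive since $W\ne\emptyset$, so $M=\sum y_lL_l+c$ with $y_l\ge0$ and $c\le0$. Choose such an expression with the support of $y$ minimal. Suppose $\sum t_lL_l$ is a constant $c'$, for a nonzero rational vector $t$ supported within the support of $y$. Changing the sign of $t$, we may assume that $c'\le0$ and that some $t_l>0$. (When $c'<0$, the latter follows by evaluating at a point of $W$.) Let $\theta=\min\{y_l/t_l:t_l>0\}$. Replacing $y$ by $y-\theta t$ and $c$ by $c+\theta c'$ contradicts minimality.
\end{proof}

\section{Lattice simplices}\label{sec:lattice}

The exponent in the Nullstellensatz is governed by the sum of the multipliers in Corollary~\ref{cor:farkas}(ii), which we now estimate. From here on,
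\[
q=d-1,\qquad B=B(n,d)=\begin{cases}d\,q^{\min(n,d)-2}&\text{if }\min(n,d)\ge2,\\1&\text{if }\min(n,d)=1,\end{cases}
\]
so that $E(n,d,e)=\max(e+1,\,eB)$.

Call an integer vector \textbf{mixed} if it has both a positive and a negative entry, and the absolute values of its entries sum to at most $d$. The first inequality below is a case of Schinzel's determinant inequality \cite{Schi}.

\begin{lem}\label{lem:det}
Let $H$ be a $\rho\times(\rho+1)$ matrix with mixed rows, $\rho\ge1$. Let $\Delta_s$ be the absolute value of the minor omitting column $s$. Then
\[
\Delta_s\le q^\rho,\qquad \Delta_s+\Delta_t\le d\,q^{\rho-1}\quad(s\ne t).
\]
If $q\ge2$ and $\Delta_t=q^\rho$, then the rows are $\pm(q\bfe_a-\bfe_b)$, where $a\to b$ runs over the edges of a spanning tree on the columns, directed towards $t$.
\end{lem}

\begin{proof}
Suppose the positive entries of a row sum to $P$ and its negative entries to $-N$. The row is a convex combination of vectors $P\bfe_a-N\bfe_b$, where $a$ is a positive and $b$ a negative position. Also $(P,N)$ lies in the convex hull of $(1,1)$, $(q,1)$, $(1,q)$. Since $\Delta_s$ is a convex function of each row, it suffices to prove the inequalities when every row is \textbf{elementary}, that is, of the form $\bfe_a-\bfe_b$, $q\bfe_a-\bfe_b$ or $\bfe_a-q\bfe_b$.

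View these rows as the edges of a multigraph on the columns. We may assume that $H$ has rank $\rho$. Then one connected component is a tree, and each of the others has exactly one cycle. A cycle of length $k$ has, up to sign, a determinant which is the difference of two numbers in $[1,q^k]$. Expanding along leaves, we see that a component with a cycle and $k'$ edges contributes a factor less than $q^{k'}$.

If $s$ is outside the tree then $\Delta_s=0$. Otherwise each edge of the tree contributes its entry at the end farther from $s$. Hence $\Delta_s\le q^\rho$, which also gives the second inequality unless $s$ and $t$ both lie in the tree. In that case their two products differ only along the path from $s$ to $t$, of length $k\ge1$ say. There they use opposite ends of each edge, and contribute $q^\alpha$ and $q^\beta$ with $\alpha+\beta\le k$. We conclude since $q^\alpha+q^\beta\le q^k+1\le dq^{k-1}$.

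Now suppose $q\ge2$ and $\Delta_t=q^\rho$ for the original $H$. Then equality holds for every choice of elementary rows occurring with positive weight. Each such choice is a spanning tree with the entries $\pm q$ at the ends farther from $t$, so each column other than $t$ has exactly one such entry. Varying the choice in one row therefore cannot move its entry $\pm q$. So that row of $H$ is $\pm(q\bfe_a-w)$, with $w$ a convex combination of unit vectors. Being integral, $w$ is a unit vector.
\end{proof}

\begin{prop}\label{prop:lattice}
Let $v_0,\dots,v_r\in\N^{n+1}$ be linearly independent, each with coordinate sum $d$. Let $w,w'\in\N^{n+1}$ have coordinate sum $e$, and suppose
\[
w'-w=\sum_{l=1}^ry_l(v_l-v_0),\qquad y_l\ge0.
\]
Then $Y:=\sum y_l\le eB$. If $n\ge d\ge4$, then $Y\le e(B-1)$.
\end{prop}

\begin{proof}
If $\psi\in\Q^{n+1}$ satisfies $\psi\cdot v_0=1$ and $\psi\cdot v_l\le0$ for all $l\ge1$, then
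\begin{equation}\label{eq:range}
Y\le\psi\cdot(w-w')\le e\,(\max_s\psi_s-\min_s\psi_s).
\end{equation}
We construct such a $\psi$, beginning on the support $J$ of $v_0$. Put $\sigma=|J|$, and note that $\sigma\le d$. Complete the set of those $v_l$ supported in $J$ to a basis $v_0,u_1,\dots,u_{\sigma-1}$ of $\Q^J$, using vectors $d\bfe_s$. Define $\psi\in\Q^J$ by $\psi\cdot v_0=1$ and $\psi\cdot u_k=0$ for all $k$.

Let $J'$ be the support of $\psi$, of size $\rho+1$. The restrictions of the $u_k$ to $J'$ have common kernel $\Q\psi$, so we can choose $\rho$ independent ones. Let $\phi$ be the vector of signed maximal minors of the matrix which they form, with $\phi=(1)$ if $\rho=0$. Then
\[
\psi=\phi/\kappa,\qquad\text{where }\kappa=\phi\cdot v_0\text{ is a nonzero integer.}
\]
Each chosen row is nonzero, nonnegative and orthogonal to $\psi$. It becomes mixed when each column $s$ is multiplied by the sign of $\psi_s$. By Lemma~\ref{lem:det},
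\begin{equation}\label{eq:phi}
|\phi_s|\le q^\rho,\qquad |\phi_s|+|\phi_t|\le dq^{\rho-1}\quad(s\ne t,\ \rho\ge1).
\end{equation}
These bounds remain true when $\phi$ is extended by zeros to $J$. There are two possibilities:
\begin{enumerate}
\item[(a)] $J'\ne J$, and then $\rho\le\sigma-2$.
\item[(b)] $J'=J$, and then $\rho=\sigma-1$. Here $\kappa=\pm\det(v_0,u_1,\dots,u_{\sigma-1})$ is a multiple of $d$, since all the rows have sum $d$.
\end{enumerate}

\emph{Case I: $\sigma=n+1$.} Then $n<d$, and $\psi\cdot v_l=0$ for all $l\ge1$. For $n\ge2$, \eqref{eq:phi} bounds $\max\psi_s-\min\psi_s$ by $dq^{n-2}$ under (a), and by $q^{n-1}$ under (b). For $n=1$ the bound is $1$ under either. Thus \eqref{eq:range} gives $Y\le eB$.

\emph{Case II: $\sigma\le n$.} Put $M=\max_{s\in J}|\psi_s|$, and set $\psi_s=-qM$ for $s\notin J$. If $v_l$ is not supported in $J$, its coordinates in $J$ sum to at most $q$, so $\psi\cdot v_l\le qM-qM=0$. Now \eqref{eq:range} gives $Y\le e\,dM$. If $\sigma=1$ then $dM=1$. If $\sigma\ge2$ then $M\le q^{\sigma-2}$ under both (a) and (b). Since $\sigma\le\min(n,d)$, we get $Y\le eB$.

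Finally, let $n\ge d\ge4$. We are in Case II, and we show that $dM\le B-1$. Under (b), $dM\le q^{d-1}\le B-1$. Under (a), $M\le q^{d-2}-1$ unless $\rho=d-2$, $|\kappa|=1$, and $|\phi_t|=q^\rho$ for some $t$. Assume these three equalities. Then $\sigma=d$, so the nonzero coordinates of $v_0$ equal $1$, and $\sum\phi_s=\kappa=\pm1$. By the last assertion of Lemma~\ref{lem:det}, $\phi_s=(-q)^{-k}\phi_t$, where $k$ is the distance from $s$ to $t$ in a spanning tree on $J'$. Some $\phi_s$ is not divisible by $q$, so the tree is a path ending at $t$. But then
\[
\Big|\sum\phi_s\Big|=q^\rho-q^{\rho-1}+\dots\pm1\ \ge\ q^\rho-q^{\rho-1}>1,
\]
a contradiction.
\end{proof}

\section{The Nullstellensatz}

\begin{theorem}[Effective supertropical Nullstellensatz]\label{thm:null}
Let $F$ be any supertropical semifield whose ghost group is divisible. Let $A\triangleleft F[\La]$ be generated by a set $S$ of polynomials of degree at most $e$, and let $f$ have degree at most $d$, with components $D_i$, $i\in C$. The following are equivalent:
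\begin{enumerate}
\item[(a)] $f\epsc A$;
\item[(b)] $f\epsc S$;
\item[(c)] $f\in\tsqrt A$;
\item[(d)] for every $m\ge E(n,d,e)$ there are $g^{(i)}\in S$ and tangible monomials $p_i$ with
\begin{equation}\label{eq:cert}
f^m=\sum_{i\in C}p_i\,g^{(i)}+\sum_{l\notin C}(f_l^m)^\nu .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:null}}
The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are clear. Also (a)$\Rightarrow$(c) follows by applying (b)$\Rightarrow$(d) to a finite subset of $A$. So we need (c)$\Rightarrow$(b) and (b)$\Rightarrow$(d). We assume $\Gamma\ne0$ until the end of the proof. The first implication is contained in the following lemma.

\begin{lem}\label{lem:converse}
Suppose $f^m$ is a ghost plus a sum of terms $pg$, with $p$ a monomial and $g\in S$. For each component $D_i$, one of these terms satisfies $g(D_i)\subseteq\tT$ and $\hat p+\hat g_j=m\hat f_i$, where $g_j$ is a monomial of $g$ which has the largest value throughout $U_i$.
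\end{lem}

\begin{proof}
Take $\bfa\in\tT^n$ with $x=\val\bfa\in U_i$. As $f^m(\bfa)$ is tangible, its value is attained by a monomial $pg_j$ of some term $pg$. On $U_i$ we have $\hat p+\hat g_k\le m\hat f_i$ for all $k$, with equality at $x$ for $k=j$. The set $U_i$ contains all the points $x\pm\varepsilon\bfe_s$ for some $\varepsilon>0$ in $\Gamma$. Hence $\hat p+\hat g_j=m\hat f_i$ identically. At each point of $D_i$, the summand $pg$ therefore attains the value of the tangible sum $f^m$, and so it is tangible.
\end{proof}

Now assume (b), and let $m\ge E(n,d,e)$. Fix $i\in C$ and $g=g^{(i)}\in S$ with $g(D_i)\subseteq\tT$. We proceed as follows.
\begin{itemize}
\item[Step 1.] A single tangible monomial $g_j$ strictly dominates the others on $U_i$.
\item[Step 2.] The quotient $p_i=f_i^m/g_j$ is a tangible monomial of $F[\La]$.
\item[Step 3.] For each $k\ne j$ we have $f^m+p_ig_k=f^m$.
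\item[Step 4.] These identities, taken over all $i\in C$, yield \eqref{eq:cert}.
\end{itemize}

\subsubsection*{Step 1 of the proof}
At each point of $U_i$ exactly one $\hat g_k$ is maximal, and that $g_k$ is tangible. Let $\hat g_j$ be maximal at some $x_0\in U_i$. List the forms $\hat g_k-\hat g_j$, $k\ne j$, as $M_1,\dots,M_N$, and put
\[
W_t=\{x\in U_i:\ M_k(x)\le0\text{ for all }k>t\}.
\]
All the $M_k$ are negative on $W_0$. Suppose $W_{t-1}=W_0$. Then $M_t$ has no zero on $W_t$, since such a zero would lie in $W_{t-1}$. As $M_t(x_0)<0$, Corollary~\ref{cor:farkas}(i) gives $M_t<0$ on $W_t$, so $W_t=W_0$. By induction, $U_i=W_N=W_0$.

\subsubsection*{Step 2 of the proof}
Suppose $\la_s$ does not occur in $f_i$. Setting the $s$-th coordinate of a point of $D_i$ equal to $\zero$ keeps it in $D_i$, so $g$ has a monomial without $\la_s$. Decreasing the $s$-th coordinate of a point of $U_i$ keeps it in $U_i$. If $\la_s$ occurred in $g_j$, the monomial without $\la_s$ would eventually exceed $g_j$, contrary to Step 1. Thus every indeterminate of $g_j$ occurs in $f_i$. Since $m>e$, the monomial $g_j$ divides $f_i^m$.

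\subsubsection*{Step 3 of the proof}
By Step 1 and Corollary~\ref{cor:farkas}(ii),
\[
\hat g_k-\hat g_j=\sum_{l\ne i}y_l(\hat f_l-\hat f_i)+c,\qquad y_l\ge0,\quad c\le0,
\]
where the exponents of $f_i$ and of the $f_l$ with $y_l>0$ are affinely independent. Homogenize the exponents of $f$ to degree $d$ and those of $g$ to degree $e$. Proposition~\ref{prop:lattice} gives $\sum_{l\ne i}y_l\le eB\le m$. Put $y_i=m-\sum_{l\ne i}y_l$ and $h=p_ig_k$. Then
\begin{equation}\label{eq:average}
\hat h=\sum_ly_l\hat f_l+c,\qquad y_l\ge0,\quad\sum_ly_l=m.
\end{equation}
At least two of these $y_l$ are positive. Otherwise the exponents of $g_k$ and $g_j$ would differ by $m$ times a nonzero integer vector, which is impossible since $m>e$.

Let $\bfa\in F^n$ be any point with $h(\bfa)\ne\zero$. If $y_l>0$, all the indeterminates of $f_l$ occur in $h$, so $f_l(\bfa)\ne\zero$. By \eqref{eq:average}, $\val h(\bfa)\le\val f^m(\bfa)$. If equality holds, two monomials of $f$ attain the largest value at $\bfa$, so $f^m(\bfa)$ is ghost. In either case, adding $h(\bfa)$ does not change $f^m(\bfa)$.

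\subsubsection*{Step 4 of the proof}
By the Frobenius property, $f^m=\sum_lf_l^m$. Suppose $f_l$ is tangible and strictly dominates the other monomials at some point of $F^n$. Replacing the nonzero ghost coordinates of that point by tangible ones of the same value shows that $l\in C$. Hence
\[
f^m=\sum_{i\in C}f_i^m+\sum_{l\notin C}(f_l^m)^\nu .
\]
Add to both sides all the monomials $p_ig^{(i)}_k$ of Step 3. The left side does not change, and we obtain \eqref{eq:cert}.

\subsubsection*{The case $\Gamma=0$}
Here a sum is tangible iff it has just one nonzero summand, and that summand is tangible. A component $D_i$ contains the point $\bfa_i$ whose coordinates are $\one$ at the indeterminates of $f_i$ and $\zero$ elsewhere. A monomial which is nonzero at $\bfa_i$ is nonzero on all of $D_i$. Applying this to the term $pg$ which is nonzero at $\bfa_i$ proves (c)$\Rightarrow$(b).

For (b)$\Rightarrow$(d), let $g_j$ be the unique monomial of $g$ which is nonzero at $\bfa_i$. The other $g_k$ vanish on $D_i$, and $p_i=f_i^m/g_j$ is a tangible monomial with the same indeterminates as $f_i$. Wherever $p_ig_k$ is nonzero, $f_i$ and a second monomial of $f$ are therefore nonzero. This gives Step 3, and Step 4 is unchanged. \qed

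\subsection{The hypothesis on the semifield}

\begin{cor}\label{cor:iff}
Let $F$ be an arbitrary supertropical semifield and $n\ge1$. Then \eqref{eq:IR} holds for all $f$ and all ideals $A$ of $F[\La]$ iff the ghost group of $F$ is divisible.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:null}. For the other, take $\alpha\in\tT$ and $k\ge2$ with $\val\alpha\notin k\Gamma$, and let $A$ be generated by $g=\la_1^k+\alpha$. Then $g$ is tangible on $(\tT\cup\{\zero\})^n$, so $\one\epsc A$. An identity $\one=pg+\gh$ would force $p\ne\zero$, and the value of $pg$ would then be unbounded as $\la_1$ grows. So $\one\notin\tsqrt A$.
\end{proof}

\begin{rem}
If every $D_i$ is nonempty, then \eqref{eq:cert} has no ghost term, and $f^m\in A$. After discarding inessential monomials and applying $\nu$, we see that $E(n,d,e)$ also bounds the exponent in the max-plus Nullstellensatz \cite[Theorem 2.1]{SI}. The examples of the next section have ghost coefficients, and we do not claim sharpness in the max-plus setting.
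\end{rem}

\section{Sharpness of the exponent}\label{sec:sharp}

Fix $F$ with $\Gamma$ divisible and nonzero. Let $\mu(n,d,e)$ be the least $m\ge1$ such that $f^m=g+\gh$ for some $g\in A$, whenever $A$ is generated in degrees at most $e$ and $f\in\tsqrt A$ has degree at most $d$.

\begin{theorem}\label{thm:sharp}
Write $\mu=\mu(n,d,e)$ and $E=E(n,d,e)$.
\begin{enumerate}
\item[(i)] For all $n,d,e$ we have $E/11\le\mu\le E$.
\item[(ii)] If $\min(n,d)\le3$, then $\mu=E$.
\item[(iii)] For each $n$ there is $d_0(n)$ such that $\mu=E$ for all $d\ge d_0(n)$ and all $e$.
\item[(iv)] If $n\ge d\ge4$, then $\mu\le E-e$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:null} used only $m>e$ and $m\ge\sum_{l\ne i}y_l$. So the upper bound in (i), and also (iv), follow from Proposition~\ref{prop:lattice}. The rest of this section provides the lower bounds.

\begin{example}
Let $f=\la_1+\one$ and $S=\{\la_1^e+\one^\nu,\ (\la_1^e)^\nu+\one\}$, so that $f\epsc S$. Apply Lemma~\ref{lem:converse} to the component of the monomial $\one$. It shows that any expression for $f^m$ contains the second generator, multiplied by a constant of value $0$. Since $f^m$ is tangible at tangible points with $\val a_1>0$, we need $m>e$. This settles the case $\min(n,d)=1$.
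\end{example}

\subsection{From simplices to polynomials}

\begin{defn}
An \textbf{$(n,d)$-configuration of weight $Y$} consists of linearly independent vectors $v_0,\dots,v_r\in\N^{n+1}$ of coordinate sum $d$, such that
\[
\bfe_s-\bfe_t=\sum_{l\ge1}y_l(v_l-v_0),\qquad y_l\ge0,\quad\sum y_l=Y,
\]
for some distinct $s,t\in\{0,\dots,n\}$.
\end{defn}

\begin{lem}\label{lem:lower}
If there is an $(n,d)$-configuration of weight $Y$, then $\mu(n,d,e)\ge eY$.
\end{lem}

\begin{proof}
Put $\la_0=\one$ and $x_0=0$, and take
\[
f=\La^{v_0}+\sum_{l\ge1}(\La^{v_l})^\nu,\qquad g=\la_s^e+\la_t^e .
\]
The forms $(v_l-v_0)\cdot x$ are linearly independent, so they can be given arbitrary values. In particular $f$ has exactly one component, $D_0$. We have $x_s<x_t$ on $U_0$, and $t$ lies in the support of $v_0$. By Remark~\ref{rem:U}, $g$ is tangible on $D_0$. Hence $f$ lies in the supertropical radical of the ideal generated by $g$.

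Suppose $f^m$ is a multiple of $g$ plus a ghost. Lemma~\ref{lem:converse} gives a monomial $p$ of the multiplier with $\hat p+ex_t=m\,v_0\cdot x$. Also $\hat p+ex_s\le m\max_lv_l\cdot x$ everywhere. Choose $x$ with $(v_l-v_0)\cdot x=\gamma>0$ for all $l\ge1$. Subtracting, we get $eY\gamma\le m\gamma$.
\end{proof}

Appending zero coordinates increases $n$ and preserves the weight. For (i) and (ii) we may therefore assume $2\le n\le d$.

\begin{rem}\label{rem:bary}
Suppose $v_0=\sum\beta_lu_l$, where $v_0$ and the $u_l$ lie in $\N^n$ and have coordinate sum $d$, the $u_l$ are linearly independent, and all $\beta_l\ge0$. If $\beta_1>0$, there is an $(n,d)$-configuration of weight $1/\beta_1$. Indeed, adjoin a coordinate with index $0$ and take $t$ in the support of $u_1$. Put $v_1=u_1+\bfe_0-\bfe_t$, and $v_l=u_l$ for $l\ge2$. Then $v_0,v_1,\dots$ are independent, and $\sum(\beta_l/\beta_1)(v_l-v_0)=\bfe_0-\bfe_t$.
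\end{rem}

\begin{lem}\label{lem:falling}
For $2\le n\le d$ there is an $(n,d)$-configuration of weight $d(d-1)\cdots(d-n+2)$.
\end{lem}

\begin{proof}
We construct data as in Remark~\ref{rem:bary} with $u_1=d\bfe_n$, by induction on $n$. For $n=1$ take $v_0=u_1$ and $\beta_1=1$. Given data for $(n-1,d-1)$, append a coordinate $1$ to every vector. The first vertex becomes
\[
(d-1)\bfe_{n-1}+\bfe_n=\tfrac{d-1}d\,(d\bfe_{n-1})+\tfrac1d\,(d\bfe_n).
\]
Replace it by the two vertices $d\bfe_{n-1}$ and $d\bfe_n$. Independence is preserved, and the coefficient of $d\bfe_n$ is $\beta_1/d$.
\end{proof}

For $n=2,3$ this weight equals $B$, which proves (ii). For $n=4$ it is at least $2B/3$. For $d\le7$ it is at least $(q!/q^{q-1})B\ge(6!/6^5)B>B/11$. The next lemma completes the proof of (i).

\subsection{A uniform lower bound}

\begin{lem}
For $5\le n\le d$ and $d\ge8$, there is an $(n,d)$-configuration of weight at least $3B/32$.
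\end{lem}

\begin{proof}
Let $\pi\in\{0,1\}$ be the parity of $d$, and put
\[
b=(d-3-2\pi,\ 2+\pi,\ \pi),\qquad b'=\Big(1+\pi,\ \frac{d-2-\pi}2,\ \frac{d-\pi}2\Big).
\]
These lie in $\N^3$ and have coordinate sums at most $d$. Direct computation gives
\begin{equation}\label{eq:gadget}
\begin{gathered}
b+2b'=(d-1,d,d),\\
b'_2b-b_2b'=(\Delta,0,-d),\qquad b'_3b-b_3b'=(\Delta+q,d,0),
\end{gathered}
\end{equation}
where $\Delta=(q^2-3q-2)/2$ for even $d$, and $\Delta=(q^2-6q-4)/2$ for odd $d$. Since $d\ge8$, we have $\Delta\ge3q^2/32$ and $\Delta\ge d/2\ge\max(b_2,b_3,b'_2,b'_3)$.

Put $K=n-4$. We work in $\N^{K+3}$, with $b$ and $b'$ placed in the last three coordinates, and take $v_0=(1,\dots,1)$. For $1\le k\le K$, let
\[
u_k=q\bfe_k+\bfe_{k+1},\qquad\beta_k=\frac{1-(-q)^{-k}}d .
\]
Then $0<\beta_k\le1/q$, and $q\beta_k+\beta_{k-1}=1$ with $\beta_0=0$. So $v_0-\sum\beta_ku_k$ is supported on the last three coordinates, where it equals
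\[
(1-\beta_K,1,1)=\tfrac1d\,b+\tfrac2d\,b'+(\delta,0,0),\qquad\delta=(-q)^{-K}/d .
\]
Let $u^*=(0,0,d)$ if $\delta>0$, and $u^*=(0,d,0)$ if $\delta<0$. By \eqref{eq:gadget},
\[
(\delta,0,0)=\xi b+\xi'b'+\beta^*u^*,\qquad|\xi|,|\xi'|\le|\delta|,\quad0<\beta^*\le|\delta|/\Delta .
\]
Since $|\delta|\le1/(dq)$, we have written $v_0$ as a positive combination of the linearly independent vectors $u_1,\dots,u_K,b,b',u^*$. As $d\sum\beta_k=K+\beta_K$, the coefficients sum to at most
\[
\frac{K+3+\beta_K}d+3|\delta|\le\frac{d-1+4/q}d<1 .
\]
Take the origin as one more vertex, with the remaining coefficient, and add a coordinate to bring all coordinate sums to $d$. Remark~\ref{rem:bary}, applied to the vertex $u^*$, gives the weight $1/\beta^*\ge dq^{n-4}\Delta\ge3B/32$.
\end{proof}

\subsection{Equality for large degree}
To attain $B$ exactly we need an arithmetic fact.

\begin{lem}\label{lem:arith}
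Fix $n\ge3$. For all sufficiently large $d$ there are positive integers $a,z,r$ with
\[
az=qr+1,\qquad 2\le r<z,\qquad\gcd(a,d)=1,\qquad zr^{n-2}<d .
\]
\end{lem}

\begin{proof}
Put $L=(\log d)^2$. By Chebyshev's estimate, for large $d$ there are more than $n\log_2d$ primes $\ell\le L$ not dividing $dq$. For each of them take $r=r(\ell)\in[1,\ell-1]$ with $\ell\mid qr+1$. Then $r\ne1$, because $\ell\nmid d$. Write $qr+1=b_rc_r$, where $c_r$ is its largest divisor prime to $d$, and put $a=c_r/\ell$ and $z=\ell b_r$. The first three conditions hold. The fourth follows if $a\ge r^{n-1}$, since then $zr^{n-2}\le(qr+1)/r<d$.

If $n$ of our primes give the same $r$, take $\ell$ to be one of them. Then $a$ is divisible by $n-1$ primes greater than $r$, and we are done.

Otherwise more than $\log_2d$ different values of $r$ occur. For each prime $p\mid d$, at most one $r\in[2,L]$ makes $qr+1$ divisible by a power of $p$ exceeding $L$. Since $d$ has at most $\log_2d$ prime factors, we can choose $r=r(\ell)$ avoiding all these exceptions. The primes dividing $b_r$ divide $dr-(qr+1)=r-1$, so there are at most $\log_2L$ of them. Hence $b_r\le L^{\log_2L}$, and for large $d$,
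\[
a\ge d/L^{1+\log_2L}\ge L^{n-1}\ge r^{n-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:exact}
If $a,z,r$ are as in Lemma~\ref{lem:arith}, there is an $(n,d)$-configuration of weight $dq^{n-2}$.
\end{prop}

\begin{proof}
Put $K=n-2$, and note that $a<d$. Choose integers $X,X'$ with $aX-dX'=r^K$ and $1\le X\le d$. Since $r^K<d$, we have $0\le X'<X$. In $\N^n$ define
\begin{gather*}
v_k=q\bfe_k+\bfe_{k+1}\quad(1\le k\le K),\qquad v_{n-1}=(d-a)\bfe_{n-1}+a\bfe_n,\qquad v_n=0,\\
v_0=\sum_{k=1}^Kzr^{k-1}\bfe_k+(X-X')\bfe_{n-1}+X'\bfe_n .
\end{gather*}

Let $N$ be the coordinate sum of $v_0$. Then
\[
(r-1)N+z=(r-1)X+zr^K .
\]
The right side is less than $rd$. It is also a multiple of $d$, because $zr^K\equiv zaX\equiv(1-r)X\pmod d$. So it is at most $(r-1)d$, and $N<d$.

Define $\psi_k=a(-q)^{k-1}$ for $k\le n-1$, and $\psi_n=-(d-a)(-q)^K$. Then $\psi\cdot v_l=0$ for all $l\ge1$, whereas
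\[
\psi\cdot v_0=az\,\frac{1-(-qr)^K}{1+qr}+(-q)^K(aX-dX')=1 .
\]
Since $v_1,\dots,v_{n-1}$ are linearly independent, $v_0,\dots,v_n$ are affinely independent.

Starting from $\beta_0=0$, solve
\[
q\beta_k+\beta_{k-1}=zr^{k-1}\quad(1\le k\le K),\qquad d\beta_{n-1}+\beta_K=X .
\]
As $1\le zr^{k-1}\le q$, induction gives $0\le\beta_k\le1$ for $k\le K$, and then $\beta_{n-1}\ge0$. Adding the equations gives $d\sum_{k<n}\beta_k=N$. Thus $\beta_n=1-N/d$ is positive, and the $\beta_l$ sum to $1$. By construction,
\[
\sum_{l=1}^n\beta_l(v_l-v_0)=\theta\,(\bfe_{n-1}-\bfe_n)
\]
for some $\theta\in\Q$. Applying $\psi$ gives $-1=\theta\,d(-q)^K$. Divide by $|\theta|$, and add a coordinate to bring all coordinate sums to $d$. The result is a configuration of weight $dq^K$.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:arith} and Proposition~\ref{prop:exact} prove (iii). This completes the proof of Theorem~\ref{thm:sharp}.

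\begin{example}
If $d\equiv2\pmod3$ and $d>3\cdot2^{n-2}$, one can take $r=2$ and $z=3$. For $n=4$ and $d=14$ this gives
\[
f=\la_1^3\la_2^6\la_3\la_4+\big(\la_1^{13}\la_2+\la_2^{13}\la_3+\la_3^5\la_4^9+\one\big)^\nu .
\]
The least power of $f$ which is a multiple of $\la_3+\la_4$ plus a ghost has exponent $14\cdot13^2=2366$.
\end{example}

\section{The Nullstellensatz for root sets}\label{sec:roots}

The \textbf{root set} $\tZ(S)$ of $S\subseteq F[\La]$ consists of the points of $F^n$ at which every member of $S$ is ghost. For $Z\subseteq F^n$, let $\tI(Z)$ be the ideal of polynomials which are ghost on $Z$. An ideal is \textbf{ghost-closed} if it contains all ghost polynomials. We write $\sqrt I=\{f:f^m\in I\text{ for some }m\ge1\}$.

In a ring, if $a-b$ and $a'-b'$ lie in an ideal, then so does $aa'-bb'$. The proof uses cancellation, and in our setting the property has to be imposed.

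\begin{defn}
A \textbf{$\nabla$-ideal} is a ghost-closed ideal $I$ such that, for all $a,b,a',b'\in F[\La]$,
\begin{equation}\label{eq:rule}
a+b\in I,\quad a'+b'\in I\quad\Longrightarrow\quad aa'+bb'\in I .
\end{equation}
We write $\langle S\rangle_\nabla$ for the smallest $\nabla$-ideal containing $S$.
\end{defn}

The name refers to the balance relation $\nabla$ of tropical linear algebra; cf.~\cite{AGG}.

\begin{theorem}[Nullstellensatz for root sets]\label{thm:roots}
Suppose the ghost group of $F$ is divisible and nontrivial. For every finite set $S\subseteq F[\La]$,
\[
\tI(\tZ(S))=\sqrt{\langle S\rangle_\nabla}.
\]
\end{theorem}

\begin{example}
(Logarithmic notation, over the reals.) Let $S=\{\la+2,\ \la+3\}$. All its common roots are ghosts, so $\la\in\tI(\tZ(S))$. The only component of $\la$ is $\tT$, so by Theorem~\ref{thm:null}, $\la$ is not in the supertropical radical of the ideal generated by $S$. On the other hand, \eqref{eq:rule} applied to $\la+2$ and $3+\la$ gives $3\la+2\la=3\la$, and hence $\la\in\langle S\rangle_\nabla$.
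\end{example}

\subsection{Prime $\nabla$-ideals}

\begin{lem}\label{lem:prime}
If a $\nabla$-ideal contains no power of $f$, then it lies in a prime $\nabla$-ideal $P$ with $f\notin P$.
\end{lem}

\begin{proof}
By Zorn's lemma, it lies in a $\nabla$-ideal $P$ which is maximal among those containing no power of $f$. The Frobenius property shows that $\sqrt P$ is a $\nabla$-ideal, so $P=\sqrt P$.

For any $h$, the ideal $(P:h)=\{a:ha\in P\}$ is radical and contains $P$. It is a $\nabla$-ideal: from $ha+hb\in P$ and $ha'+hb'\in P$ we get $h^2(aa'+bb')\in P$, hence $h(aa'+bb')\in P$. By maximality, $(P:h)=P$ whenever $hf\notin P$. Taking $h=f$ gives $(P:f)=P$. Thus $h\notin P$ implies $hf\notin P$, and so $(P:h)=P$. This says that $P$ is prime.
\end{proof}

A prime ideal tests membership by comparing monomials, just as evaluation at a point does.

\begin{lem}\label{lem:dominant}
Let $P$ be a ghost-closed prime ideal, and let $g=\sum g_k$ be a sum of monomials. Then $g\notin P$ iff there is $j$ such that $g_j\notin P$ and $g_j+g_k^\nu\notin P$ for all $k\ne j$.
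\end{lem}

\begin{proof}
Expanding both sides gives
\[
g^2=\sum_jg_j\Big(g_j+\sum_{k\ne j}g_k^\nu\Big).
\]
If $g\notin P$, then for some $j$ neither factor of the $j$-th term lies in $P$. As $P$ contains the ghosts, $g_j+g_k^\nu\notin P$ for all $k\ne j$.

Conversely, suppose $j$ has the stated property, and let $N$ be the number of other monomials. We may assume $N\ge1$. Then
\[
\prod_{k\ne j}(g_j+g_k^\nu)=g_j^{N-1}g+\gh .
\]
The left side is not in $P$, so $g\notin P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:roots}}
We first check \eqref{eq:rule} for the ideal $\tG_\zero$ of $F$. Suppose $a+b$ and $a'+b'$ are ghosts, but $aa'+bb'$ is tangible. By symmetry, $aa'$ is tangible and $\val(aa')>\val(bb')$. Then $a$ and $a'$ are tangible, which forces $\val b\ge\val a$ and $\val b'\ge\val a'$, a contradiction. Hence $\tI(\tZ(S))$ is a radical $\nabla$-ideal containing $S$, and it contains $\sqrt{\langle S\rangle_\nabla}$.

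Conversely, let $f\notin\sqrt{\langle S\rangle_\nabla}$. We find a common root of $S$ at which $f$ is tangible. By Lemma~\ref{lem:prime} there is a prime $\nabla$-ideal $P\supseteq S$ with $f\notin P$. By Lemma~\ref{lem:dominant}, $f$ has a monomial $f_i\notin P$ with $f_i+f_l^\nu\notin P$ for all $l\ne i$.

List as $u_1,\dots,u_N$ all the occurrences, in members of $S$, of monomials not in $P$. By the same lemma, for each $u_k$ there is another monomial $w_k$ of the same member of $S$ with $u_k+w_k^\nu\in P$. We claim that the system
\begin{equation}\label{eq:system}
\hat f_l-\hat f_i<0\quad(l\ne i),\qquad\hat u_k-\hat w_k\le0\quad(1\le k\le N)
\end{equation}
has a solution in $\Gamma^n$.

Suppose not. Take multipliers $y_l,z_k\in\N$ and the constant $c\ge0$ from Lemma~\ref{lem:motzkin}, and form the monomials
\[
p=\prod_{l\ne i}f_i^{y_l},\qquad h=\prod_{l\ne i}f_l^{y_l},\qquad u=\prod_ku_k^{z_k},\qquad w=\prod_kw_k^{z_k}.
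\]
Then $\hat h+\hat u=\hat p+\hat w+c$. We have $u\notin P$ because $P$ is prime. We have $u+w^\nu\in P$ by repeated use of \eqref{eq:rule}, starting from $\one+\one^\nu\in P$.

If all $y_l=0$, then $c>0$ and $\hat u=\hat w+c$. So $u=u+w^\nu\in P$, a contradiction. If some $y_l>0$, then
\[
\prod_{l\ne i}(f_i+f_l^\nu)^{y_l}=p+h^\nu+\gh
\]
is not in $P$, so $p+h^\nu\notin P$. The monomials $hu$ and $pw$ have the same exponent, and $c\ge0$, so $(hu)^\nu=(hu)^\nu+(pw)^\nu$. Therefore
\[
u\,(p+h^\nu)=p\,(u+w^\nu)+(hu)^\nu\in P .
\]
This contradicts primeness, and proves the claim.

Let $x$ solve \eqref{eq:system}. Choose $\bfa\in F^n$ with $\val\bfa=x$, taking $a_s$ ghost if $\la_s\in P$ and tangible otherwise. A monomial lies outside $P$ iff its coefficient is tangible and none of its indeterminates lies in $P$, that is, iff it is tangible at $\bfa$. Thus $f(\bfa)=f_i(\bfa)$ is tangible. In each $g\in S$, any monomial which is tangible at $\bfa$ is some $u_k$, and its value at $\bfa$ is matched or exceeded by that of $w_k$. So $g(\bfa)$ is ghost. Hence $\bfa\in\tZ(S)$, and $f\notin\tI(\tZ(S))$. \qed

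\medskip
The monomial $\la_1\cdots\la_n$ is tangible exactly on $\tT^n$. We therefore obtain a criterion for strictly tangible roots, which for tangible $S$ form the usual tropical prevariety.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:roots}, $f$ is ghost on $\tZ(S)\cap\tT^n$ iff $(\la_1\cdots\la_nf)^m\in\langle S\rangle_\nabla$ for some $m\ge1$.
\end{cor}

\end{document}
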